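\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CM}{\mathrm{CM}}
\newcommand{\sCM}{\underline{\mathrm{CM}}}
\newcommand{\sMod}{\underline{\mathrm{Mod}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sEnd}{\underline{\mathrm{End}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\m}{\mathfrak m}
\newcommand{\ul}[1]{\underline{#1}}

\begin{document}

\title{\bf Stable degenerations of Cohen-Macaulay modules via truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

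\begin{abstract}
We give a short proof of Yoshino's theorem relating stable degenerations of Cohen-Macaulay modules over a Gorenstein local algebra to triangles and to ordinary degenerations. Two elementary row operations show that a family $Q$ whose generic fiber is stably $M$ satisfies $Q/t^{n+1}Q\cong M\oplus Q/t^nQ$ in the stable category for large $n$. Both difficult implications of the theorem follow from this isomorphism, over any base field.
\end{abstract}

\section{Introduction}

A module $M$ over a finite-dimensional algebra over an algebraically closed field degenerates to a module $N$ when $N$ lies in the closure of the orbit of $M$ in the module variety. By Riedtmann \cite{R} and Zwara \cite{Z}, this happens exactly when there is an exact sequence $0\to Z\to M\oplus Z\to N\to 0$ of finite-dimensional modules.

For a noetherian algebra $R$ over a field $k$, Yoshino \cite{Y1} replaced orbit closures by flat families over $V=k[t]_{(t)}$, with generic fiber $M$ and special fiber $N$. In \cite{Y2} he introduced stable degenerations of Cohen-Macaulay modules, for which the two fibers are prescribed only up to projective summands. The definitions are recalled in Section 2.

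Let $(R,\m,k)$ be a commutative Gorenstein local $k$-algebra, and let $M$ and $N$ be (maximal) Cohen-Macaulay $R$-modules. The main theorem of \cite{Y2} compares the following conditions.
\begin{itemize}
\item[(1)] $M\oplus R^p$ degenerates to $N\oplus R^q$ for some $p,q\geq 0$.
\item[(2)] The stable category $\sCM(R)$ contains a triangle
\begin{equation}\label{triangle}
\ul Z\xrightarrow{\binom{\ul\phi}{\ul\psi}}\ul M\oplus\ul Z\longrightarrow\ul N\longrightarrow\ul Z[1]
\end{equation}
with $\ul\psi$ nilpotent.
\item[(3)] $\ul M$ stably degenerates to $\ul N$.
\item[(4)] $M\oplus R^p\oplus X$ degenerates to $N\oplus R^q\oplus X$ for some $p,q\geq0$ and some Cohen-Macaulay $R$-module $X$.
\end{itemize}
We prove all of its assertions (\cite[Theorems 5.1, 6.1 and 7.1]{Y2}), for an arbitrary field $k$:
\begin{itemize}
\item The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ always hold (Theorem \ref{implications}).
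\item For artinian $R$, conditions (1), (2) and (3) are equivalent (Theorem \ref{implications}).
\item For a complete isolated singularity $R$, conditions (2) and (3) are equivalent (Theorem \ref{isolated}).
\end{itemize}

The difficult implications are $(3)\Rightarrow(2)$ and $(3)\Rightarrow(4)$, because projective modules over $R\otimes_kk(t)$ need not be free \cite[Example 3.2]{Y2}. Yoshino proves them for $R$ complete and $k$ infinite. He analyses these projective modules by Swan's lemma, specialization at a rational point and passage to high syzygies. He then uses the octahedral axiom for one implication and Schanuel's lemma for the other. Saor\'{\i}n and Zimmermann \cite[Proposition 8]{SZ1} later proved an axiomatic form of $(3)\Rightarrow(2)$ for triangulated categories with split idempotents. They construct the triangle from two octahedra in an auxiliary, larger triangulated category. The $3\times3$ lemma and an induction with further octahedra then show that $Z$ belongs to the original category.

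Our proof uses none of these constructions. For a family $Q$ realizing (3), the triangle comes from the evident exact sequence of Cohen-Macaulay $R$-modules
\[
0\longrightarrow Q/t^nQ\xrightarrow{\ t\ }Q/t^{n+1}Q\longrightarrow Q/tQ\longrightarrow0 .
\]
Its middle term is stably isomorphic to $M\oplus Q/t^nQ$ for large $n$ (Theorem \ref{truncation}). This gives (4) immediately, and (2) after an application of Fitting's lemma.

Comparing consecutive truncations is Zwara's method for finite-dimensional modules \cite{Z}; see also \cite{ARZ}. The observation that $M\otimes_kV$ splits off from $Q$ over $R$ is also the first step in \cite{SZ1}. Our contribution is Lemma \ref{rows}, in which two row operations remove the effect of the projective summand, so that Zwara's method applies to stable degenerations. The arguments for $(1)\Rightarrow(2)\Rightarrow(3)$ and for the artinian case are essentially those of \cite{Y1,Y2}, and are included for completeness.

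Section 3 proves the isomorphism, and Sections 4 and 5 deduce the theorem. Section 6 is a supplement. It shows that the same computation covers non-isolated singularities, and that $(3)\Rightarrow(2)$ can fail when $R$ is not complete.

\section{Review of stable degenerations}

Throughout, $k$ is a field and $(R,\m,k)$ is a commutative Gorenstein local $k$-algebra. We put
\[
V=k[t]_{(t)},\qquad K=k(t),\qquad A=R\otimes_kV .
\]
The ring $A$ is a localization of $R[t]$, hence Gorenstein. We have $A/tA=R$ and $A[1/t]=R\otimes_kK$.

For a Gorenstein ring $B$, let $\CM(B)$ be the category of finitely generated $B$-modules $X$ with $\Ext^i_B(X,B)=0$ for all $i>0$. Let $\sCM(B)$ be its quotient by the maps factoring through projective modules. Objects and morphisms of the quotient are underlined. We use the following basic facts; see \cite{B}. Every module in $\CM(B)$ embeds in a free module. Two such modules are isomorphic in $\sCM(B)$ if and only if they become isomorphic after adding finitely generated projective modules. The category $\sCM(B)$ is triangulated, and short exact sequences in $\CM(B)$ give triangles.

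The operations $X\mapsto X\otimes_kV$, $Q\mapsto Q/tQ$ and $Q\mapsto Q[1/t]$ preserve Cohen-Macaulay modules, their short exact sequences, and projective modules. They therefore induce triangle functors between the stable categories.

\begin{defn}[\cite{Y1,Y2}]
Let $M,N\in\CM(R)$.
\begin{itemize}
\item[(a)] $M$ \emph{degenerates to} $N$ if there is a finitely generated $V$-flat $A$-module $Q$ with $Q[1/t]\cong M\otimes_kK$ and $Q/tQ\cong N$.
\item[(b)] $\ul M$ \emph{stably degenerates to} $\ul N$ if there is $Q\in\CM(A)$ with $\ul{Q[1/t]}\cong\ul{M\otimes_kK}$ in $\sCM(R\otimes_kK)$ and $\ul{Q/tQ}\cong\ul N$ in $\sCM(R)$.
\end{itemize}
In either case we call $Q$ a \emph{family} for the degeneration.
\end{defn}

Allowing other discrete valuation $k$-algebras with residue field $k$ in (a) gives the same notion \cite[Corollary 2.4]{Y1}. Flatness over $V$ means that $t$ is a non-zero divisor on $Q$, which is automatic in (b).

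\begin{rem}\label{trunc}
For an $A$-module $Q$ we write $Q_i=Q/t^iQ$, and regard it as an $R$-module. If $t$ is a non-zero divisor on $Q$, there are exact sequences
\begin{equation}\label{ses}
0\longrightarrow Q_i\xrightarrow{\ t\ }Q_{i+1}\longrightarrow Q_1\longrightarrow0 .
\end{equation}
If moreover $Q_1\in\CM(R)$, then $Q_i\in\CM(R)$ for all $i$ by induction.
\end{rem}

\begin{rem}\label{tau}
Since $V$ is a vector space over $k$, the ring $A$ is a free $R$-module. Since $V=k\oplus tV$, every $R$-module $X$ gives a decomposition of $R$-modules
\[
X\otimes_kV=X\oplus t(X\otimes_kV).
\]
We define an $R$-linear endomorphism $\tau$ of $X\otimes_kV$ by $\tau(x+ty)=y$ for $x\in X$ and $y\in X\otimes_kV$. It satisfies $\tau t=1$.
\end{rem}

\section{Truncations of a family}

This section proves the isomorphism on which the paper rests.

\begin{thm}\label{truncation}
Let $Q$ be a family for a stable degeneration of $\ul M$ to $\ul N$. Then, for all sufficiently large $n$,
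\[
\ul{Q_{n+1}}\cong\ul M\oplus\ul{Q_n}\quad\text{in }\sCM(R).
\]
In particular there is a triangle \eqref{triangle} with $Z=Q_n$, in which $\ul\psi$ need not be nilpotent.
\end{thm}

We need two lemmas. The first only clears denominators.

\begin{lemma}\label{denominators}
Let $M\in\CM(R)$, and let $Q$ be a finitely generated $V$-flat $A$-module. Suppose that $Q[1/t]\cong(M\otimes_kK)\oplus\Pi$, where $\Pi$ is a direct summand of $(R\otimes_kK)^r$. Put $L=M\otimes_kV$ and $F=A^r$. Then for all sufficiently large $n$ there are $A$-linear maps
\[
f:L\to Q,\qquad g:Q\to L,\qquad a:Q\to F,\qquad b:F\to Q
\]
such that
\begin{equation}\label{relations}
gf=t^n,\qquad fg+ba=t^n .
\end{equation}
\end{lemma}

\begin{proof}
After inverting $t$, the inclusions and projections of the summands give maps $f',g',a',b'$ with $g'f'=1$ and $f'g'+b'a'=1$. The modules $L$, $F$ and $Q$ are finitely generated and embed in their localizations. Hence, for some $m$, the products of these four maps with $t^m$ restrict to maps between $L$, $F$ and $Q$. For $n\geq2m$, take $f=t^mf'$, $b=t^mb'$, $g=t^{n-m}g'$ and $a=t^{n-m}a'$.
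\end{proof}

\begin{lemma}\label{rows}
Given maps satisfying \eqref{relations}, there is an isomorphism of $R$-modules
\[
Q_{n+1}\oplus F\cong M\oplus Q_n\oplus F .
\]
\end{lemma}

\begin{proof}
For $j=0,1$ put
\[
D_j=\Coker\Bigl(\tbinom{t^jfg}{a}:Q\to Q\oplus F\Bigr),\qquad
C_j=\Coker\Bigl(\tbinom{t^jg}{a}:Q\to L\oplus F\Bigr).
\]
Since $fg+ba=t^n$ and $\tau^{n+j}at^{n+j}=a$, two row operations give
\begin{equation}\label{rowops}
\begin{pmatrix}1&0\\-\tau^{n+j}a&1\end{pmatrix}
\begin{pmatrix}1&t^jb\\0&1\end{pmatrix}
\begin{pmatrix}t^jfg\\a\end{pmatrix}
=\begin{pmatrix}t^{n+j}\\0\end{pmatrix}.
\end{equation}
The square matrices are $R$-linear automorphisms of $Q\oplus F$. Thus $D_j\cong Q_{n+j}\oplus F$, and it remains to show that $D_1\cong M\oplus D_0$.

The map $f$ has the $R$-linear left inverse $\tau^ng$. So $Q=f(L)\oplus P$ for an $R$-submodule $P$, and $D_j\cong C_j\oplus P$. The map $T=\mathrm{diag}(t,1)$ embeds $L\oplus F$ in itself with complement $M$, and it carries the image of $\binom ga$ onto that of $\binom{tg}a$. Hence $C_1\cong M\oplus C_0$, and so $D_1\cong M\oplus D_0$.
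\end{proof}

\begin{proof}[Proof of Theorem \ref{truncation}]
We have $Q[1/t]\oplus\Pi'\cong(M\otimes_kK)\oplus\Pi$ for finitely generated projective modules $\Pi'$ and $\Pi$. Adding a projective module to both sides, we may assume that $\Pi'=(R\otimes_kK)^c$. Replace $Q$ by $Q\oplus A^c$, which changes each $Q_i$ only by a free summand. Now Lemmas \ref{denominators} and \ref{rows} apply.

Let $\sMod(R)$ be the additive category of all $R$-modules modulo the maps factoring through free modules. It contains $\sCM(R)$ as a full subcategory, because a map from a finitely generated module to a free module lands in a free submodule of finite rank. The module $F$ is free over $R$, hence zero in $\sMod(R)$. Lemma \ref{rows} therefore gives the required isomorphism. The triangle is the one associated with \eqref{ses} for $i=n$.
\end{proof}

\section{Comparison of the conditions}

We now prove the first two assertions listed in the Introduction.

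\begin{thm}\label{implications}
For $M,N\in\CM(R)$ we have $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If $R$ is artinian, then also $(3)\Rightarrow(1)$.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$: Let $Q$ be a family for the degeneration of $M'=M\oplus R^p$ to $N\oplus R^q$. Apply Lemma \ref{denominators} to $M'$ with $r=0$, and identify $L=M'\otimes_kV$ with $f(L)$. Since $\tau^ngf=1$, we have $Q=L\oplus Z$ as $R$-modules, with $Z\cong Q/L$. Since $t^nQ=fg(Q)\subseteq L$, the module $Z$ is a direct summand of $Q_n$, hence Cohen-Macaulay. In the exact sequence
\[
0\longrightarrow Q/L\xrightarrow{\ t\ }Q/tL\longrightarrow Q_1\longrightarrow0
\]
the middle term is $M'\oplus Z$. The component $Z\to Z$ of the first map is multiplication by $t$ on $Q/L$, which is nilpotent. The associated triangle gives (2).

\medskip
$(2)\Rightarrow(3)$: We use only that $\chi(\ul\psi)=0$ for some non-zero polynomial $\chi\in k[x]$. Let $\ul Q\in\sCM(A)$ be a cone of
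\[
\tbinom{\ul\phi}{t+\ul\psi}:\ \ul{Z\otimes_kV}\longrightarrow\ul{M\otimes_kV}\oplus\ul{Z\otimes_kV}.
\]
Reduction modulo $t$ gives $\ul{Q/tQ}\cong\ul N$. The element $t+\ul\psi$ divides $\chi(-t)-\chi(\ul\psi)=\chi(-t)$, so it becomes invertible over $R\otimes_kK$. There a row operation removes $\ul\phi$, and we get $\ul{Q[1/t]}\cong\ul{M\otimes_kK}$.

\medskip
$(3)\Rightarrow(4)$: Recall that an exact sequence $0\to X\to Y\to W\to0$ in $\CM(R)$ gives a degeneration of $Y$ to $X\oplus W$. Indeed, the submodule $X\otimes_kV+Y\otimes_ktV$ of $Y\otimes_kV$ has generic fiber $Y\otimes_kK$ and special fiber $X\oplus Y/X$.

Take $Q$ and $n$ as in Theorem \ref{truncation}, and put $X=Q_n$. For suitable $c,p,q\geq0$ we have
\[
Q_{n+1}\oplus R^c\cong M\oplus R^p\oplus X,\qquad Q_1\oplus R^c\cong N\oplus R^q .
\]
Adding $R^c$ to the last two terms of \eqref{ses}, we obtain an exact sequence
\[
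0\longrightarrow X\longrightarrow M\oplus R^p\oplus X\longrightarrow N\oplus R^q\longrightarrow0,
\]
and (4) follows.

\medskip
$(3)\Rightarrow(1)$ for artinian $R$: The ideal $\m\otimes_kK$ is nilpotent with quotient $K$. So $R\otimes_kK$ is local, and its finitely generated projective modules are free. If $Q$ is a family for the stable degeneration, then for large $c$ the fibers of $Q\oplus A^c$ are therefore of the form $(M\oplus R^p)\otimes_kK$ and $N\oplus R^q$.
\end{proof}

\section{Isolated singularities}

The remaining assertion is the following.

\begin{thm}\label{isolated}
Suppose that $R$ is complete, or more generally henselian, and has an isolated singularity. Then $(2)$ and $(3)$ are equivalent for all $M,N\in\CM(R)$.
\end{thm}

Theorem \ref{truncation} already provides a triangle, so only nilpotence has to be arranged. This is the usual Fitting argument; compare \cite[Lemma 6.5]{Y2} and \cite{SZ2}.

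\begin{lemma}\label{Fitting}
Let $R$ be henselian. If there is a triangle \eqref{triangle} with $\chi(\ul\psi)=0$ for some non-zero $\chi\in k[x]$, then $(2)$ holds.
\end{lemma}

\begin{proof}
Let $\psi\in\End_R(Z)$ represent $\ul\psi$. The commutative algebra $R[\psi]$ is finite over the henselian ring $R$, so it is a finite product of local rings. Group the factors as $R[\psi]=B'\times B''$, where $\psi$ is a unit in $B'$ and lies in the Jacobson radical of $B''$. Accordingly $Z=Z'\oplus Z''$, $\phi=(\phi'\ \phi'')$ and $\psi=\psi'\oplus\psi''$, with $\psi'$ invertible.

Write $\chi=x^j\chi_0$ with $\chi_0(0)\neq0$. Then $\chi_0(\psi'')$ is a unit of $B''$, so $(\ul{\psi''})^j=0$. A row operation using $\psi'$ removes $\phi'$, so the first map of \eqref{triangle} is isomorphic to the direct sum of the automorphism $\ul{\psi'}$ and
\[
\tbinom{\ul{\phi''}}{\ul{\psi''}}:\ \ul{Z''}\longrightarrow\ul M\oplus\ul{Z''} .
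\]
Hence this last map also has cone $\ul N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isolated}]
The implication $(2)\Rightarrow(3)$ is part of Theorem \ref{implications}. Assume (3), and take the triangle of Theorem \ref{truncation}. The Cohen-Macaulay module $Z$ is free at every non-maximal prime, since $R$ is regular there. Hence $\sEnd_R(Z)$ has finite length over $R$, and so finite dimension over $k$. Thus $\ul\psi$ satisfies a non-zero polynomial, and Lemma \ref{Fitting} applies.
\end{proof}

This completes the proof of Yoshino's theorem.

\section{Arbitrary singularities}

The isolated singularity was used only to find a polynomial equation for $\ul\psi$. Such an equation can be read off from Lemma \ref{rows} for every $R$. We do not claim the last sentence of the next theorem as new, since the axiomatic argument of \cite{SZ1} also needs no finiteness of stable endomorphism rings.

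\begin{thm}\label{general}
For $M,N\in\CM(R)$, condition $(3)$ holds if and only if there is a triangle \eqref{triangle} with $\ul\psi^{n+1}=\ul\psi^n$ for some $n$. In particular $(2)$ and $(3)$ are equivalent whenever $R$ is henselian.
\end{thm}

\begin{proof}
Such a triangle gives (3) by the proof of $(2)\Rightarrow(3)$ in Theorem \ref{implications}. Conversely, assume (3), and keep the notation of the proofs of Lemma \ref{rows} and Theorem \ref{truncation}. Let $T=\mathrm{diag}(t,1)$ act also on $Q\oplus F$, and let $\theta_j$ be the product of the two square matrices in \eqref{rowops}. From $\tau^{n+1}at=\tau^na$ we get $\theta_1T=T\theta_0$. So in $\sMod(R)$ the map $t:Q_n\to Q_{n+1}$ is identified with the map
\[
T:\ D_0=C_0\oplus P\longrightarrow D_1=M\oplus C_0\oplus P .
\]
On $C_0$ this is the inclusion of the middle summand, by the definition of that summand. Its component $P\to P$ is the map $t_P$ given by multiplication by $t$ on $Q/f(L)\cong P$. Therefore, on $C_0\oplus P$,
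\[
\psi=\begin{pmatrix}1&u\\0&t_P\end{pmatrix},\qquad
(\psi-1)\psi^n=\begin{pmatrix}0&u\,t_P^n\\0&(t_P-1)\,t_P^n\end{pmatrix}
\]
for some $u:P\to C_0$. By \eqref{relations} we have $t^nz\equiv ba(z)$ modulo $f(L)$ for all $z\in P$. So $t_P^n$ factors through $F$, and $\ul\psi^{n+1}=\ul\psi^n$. The last assertion follows from Lemma \ref{Fitting}.
\end{proof}

Theorem \ref{isolated} fails if the henselian hypothesis is omitted.

\begin{ex}
Let $S$ be the semilocalization of $k[s]$ at the primes $(s)$ and $(s-1)$, and put $\m=s(s-1)S$ and $R=k+\m$. Then $R$ is the local ring of the plane cubic $y^2-xy=x^3$ at its node, where $x=s(s-1)$ and $y=sx$. It is a one-dimensional Gorenstein isolated singularity. We show that $M=0$ and $N=\m$ satisfy (3) but not (2).

The conductor of $R\subset S$ is $\m\cong S$, so $\Hom_R(\m,R)=\End_R(\m)=S$ and $\sEnd_R(\m)=S/\m=k\times k$. If $X\in\CM(R)$ has no free summand, then $X^*=\Hom_R(X,\m)$ is an $S$-module. Hence $X\cong X^{**}$ is a torsion-free, and thus free, module over the principal ideal domain $S$. So every object of $\sCM(R)$ is of the form $\ul\m^{\oplus j}$. Comparing endomorphism rings gives $\ul\m[1]\cong\ul\m$.

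Put $H=\sHom_R(\m,-)$, so that $\dim_kH(\ul\m^{\oplus j})=2j$. If $\ul W$ is a cone of $\ul\psi:\ul Z\to\ul Z$, the long exact sequence gives
\[
\dim_kH(\ul W)=\dim_k\Coker H(\ul\psi)+\dim_k\Ker H(\ul\psi[1]).
\]
If $Z=\m$ and $\ul\psi$ is a non-trivial idempotent, both terms equal $1$. Then $\ul W\cong\ul\m$, and (3) holds by Theorem \ref{general}. If instead $\ul\psi$ is nilpotent and $\ul Z\neq0$, then $H(\ul\psi)$ and $H(\ul\psi[1])$ are nilpotent endomorphisms of non-zero free $(k\times k)$-modules. Both terms are then at least $2$, so $\ul W\not\cong\ul\m$. Since $\ul Z=0$ gives $\ul W=0$, condition (2) fails.
\end{ex}

\end{document}
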